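# Melonic dominance and the asymptotics of all cumulants of the angular bispectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading term of every cumulant of the sample bispectrum of a Gaussian isotropic field on the sphere, and show that these terms cancel when the power spectrum is estimated. The main step is a bound on all non-melonic contractions of Wigner 3j symbols, uniform in the graph and in the multipoles. For equal multipoles it proves the Amit–Roginsky conjecture (1979), with the optimal exponent. We also extend Marinucci's functional limit theorem to the full range of growing pooling parameters.

## 1. Introduction

Let $a_{lm}$ be the harmonic coefficients of a centred Gaussian isotropic field on the sphere. Put $C_l=E|a_{lm}|^2>0$ and $\hat C_l=(2l+1)^{-1}\sum_m|a_{lm}|^2$. A *triple* consists of integers $1\le l_1\le l_2\le l_3\le l_1+l_2$. It is *even* if its sum is even. For an even triple the normalized bispectrum is
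$$I=\frac{(-1)^{(l_1+l_2+l_3)/2}}{\sqrt{C_{l_1}C_{l_2}C_{l_3}}}\sum_{m_1,m_2,m_3}\begin{pmatrix}l_1&l_2&l_3\\ m_1&m_2&m_3\end{pmatrix}a_{l_1m_1}a_{l_2m_2}a_{l_3m_3}.$$
The statistic $\hat I$ is defined with $\hat C_l$ in place of $C_l$. Both have symmetric laws. The variance $\Delta$ of $I$ is $1$, $2$ or $6$ according as the triple takes three, two or one distinct values. Write $\hat\sigma^2=E\hat I^2$.

A *diagram* $\gamma$ of order $p$ has $2p$ labelled vertices, each with three slots carrying $l_1,l_2,l_3$, and a pairing of the slots that matches equal multipoles. Its value $D(\gamma)$ is the corresponding contraction of 3j symbols. By Wick's formula, the cumulants of $I$ are
$$\kappa_{2p}(I)=\sum_{\gamma\text{ connected, of order }p}D(\gamma).\tag{1}$$

To *insert a bubble* is to replace an edge by a path of three edges and double the middle one. A diagram is *melonic* if its graph arises by such insertions from two vertices joined by three edges.

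### Previous results

Marinucci [M06, Theorem 3.1] proved $EI^{2p}=(2p-1)!!\Delta^p+O(l_1^{-1})$ for $p\le4$. He deduced a functional limit theorem for four test processes with fixed parameters $l_0,K$ [M06, Theorem 5.1].

In [M08] he extended the moment estimate to all $p$, and proved central limit theorems and higher-order approximations. His general bound for connected diagrams of order $p\ge2$ is $O(l_1^{-p/2})$, with improvements for some $p$. Total variation bounds are in [MP, Chapter 9]. Schulte and Thäle [ST] obtained cumulant bounds with explicit dependence on $p$, which here are of order $l_1^{-5(p-1)/12}$.

The same diagrams, with all multipoles equal to $l$, occur in field theory. Amit and Roginsky [AR] asserted, from special cases and numerics, that non-melonic diagrams are $O(l^{1-p-\alpha})$ for some $\alpha>0$. Benedetti and Delporte [BD, §2] and, in 2026, Biggs, Lin and Maldacena [BLM, §3] record that no proof is known.

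### New results

The symbols $\lesssim$ and $\asymp$ hide only absolute constants. Put $d_j=2l_j+1$, $d=d_1$, and
$$\varepsilon=\frac{d_1}{d_3\sqrt{d_1+d_2-d_3}},\qquad W=\begin{Bmatrix}l_1&l_2&l_3\\ l_1&l_2&l_3\end{Bmatrix},\qquad \eta=\varepsilon+d|W|.$$
We show in Section 4 that
$$\eta\le 2d/d_3,\qquad \eta\lesssim\sqrt\varepsilon,\qquad\text{and}\quad \eta\lesssim l^{-1/2}\ \text{ if } l_1=l_2=l_3=l.\tag{2}$$
So $\eta\to0$ whenever $l_1+l_2-l_3\to\infty$ or $l_3/l_1\to\infty$. Let $n_j$ be the number of entries of the triple equal to $l_j$, and set
$$M_p=\Delta^p\,\frac{(2p-1)!}{p}\sum_{k_1+k_2+k_3=p-1}\ \prod_{j=1}^3\binom p{k_j}\Big(\frac{n_j}{d_j}\Big)^{k_j}\ \ge\ (2p-1)!\,d^{1-p}.$$

**Theorem 1.** For every even triple and every $p\ge2$:

(a) $|\kappa_{2p}(I)|\le(6p-1)!!\,d^{1-p}$ and $|\kappa_{2p}(I)-M_p|\lesssim(6p-1)!!\,\eta\,d^{1-p}$.

(b) $\kappa_{2p}(\hat I)=O_p(\eta\,d^{1-p})$.

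(c) In particular, for $l_1=l_2=l_3=l$,
$$\kappa_{2p}(I)=6^p\frac{(2p-1)!}{p}\binom{3p}{p-1}\Big(\frac3{2l+1}\Big)^{p-1}+O_p(l^{1/2-p}),\qquad \kappa_{2p}(\hat I)=O_p(l^{1/2-p}).$$
For $p=2$, neither $O$ can be replaced by $o$.

In the moment–cumulant formula for $EI^{2p}$, the partitions with $p-k$ blocks therefore contribute an explicit term of order $l_1^{-k}$, with relative error $O_p(\eta)$, for every $k<p$. For the statistic used in practice we get $E\hat I^{2p}=(2p-1)!!\hat\sigma^{2p}+O_p(\eta/d)$. This error is always $O_p(l_3^{-1})$, and it is $O_p(l^{-3/2})$ for equal multipoles.

**Theorem 2.** For every triple, even or not, every connected diagram of order $p$ satisfies $|D(\gamma)|\le d^{1-p}$. If it is not melonic, then
$$|D(\gamma)|\lesssim\eta\,d^{1-p}.$$
Conversely, some connected non-melonic diagram of order $4$ has $|D(\gamma)|\gtrsim\varepsilon^2d^{-3}$.

Thus all non-melonic diagrams are $o(d^{1-p})$ if and only if $\varepsilon\to0$. When $\varepsilon$ stays away from zero, Theorem 1 gives only upper bounds. For equal multipoles, Theorem 2 is the Amit–Roginsky conjecture with $\alpha=1/2$ and a constant independent of the graph. This exponent is optimal for every $p\ge2$ (Section 5).

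**Theorem 3.** Fix $M\ge1$. Consider lists of $N$ distinct even triples, with $N\to\infty$, in which each triple has three distinct or three equal entries. Suppose that any two distinct multipoles occur together in at most $M$ triples of a list. Let $Z_i=\hat I/\hat\sigma$ for the $i$th triple. Then each of
$$N^{-1/2}\sum_{i\le Nr}Z_i,\qquad (2N)^{-1/2}\sum_{i\le Nr}(Z_i^2-1),\qquad 0\le r\le1,$$
converges weakly in $D[0,1]$ to standard Brownian motion.

As a consequence, [M06, Theorem 5.1] holds whenever $l_0+K=o(L)$, where $L$ is the resolution, and this condition is necessary (Section 6).

## 2. Diagrams

Let $V_l$ be the real space of spherical harmonics of degree $l$. The vectors $X_l=C_l^{-1/2}\sum_ma_{lm}Y_{lm}$ are independent standard Gaussian vectors in the spaces $V_l$.

Up to sign, $V_{l_1}\otimes V_{l_2}\otimes V_{l_3}$ contains a unique rotation-invariant unit tensor $T$, the real form of the 3j symbol. Exchanging two slots with equal multipoles multiplies $T$ by $(-1)^{l_1+l_2+l_3}$. For even triples, $I=T(X_{l_1},X_{l_2},X_{l_3})$ with a suitable choice of sign. The value $D(\gamma)$ is the contraction of $2p$ copies of $T$. For connected $\gamma$ put $\nu(\gamma)=d^{p-1}|D(\gamma)|$.

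Schur's lemma gives three standard facts.

* **(S1)** As a map from slot $j$ to the other two slots, $T$ is $d_j^{-1/2}$ times an isometry.
* **(S2)** If $\gamma$ has a bridge, then $D(\gamma)=0$, because $V_l$ has no nonzero invariant vector.
* **(S3)** Suppose $\gamma$ has a cut of two edges. Then $D(\gamma)=0$ unless both carry the same multipole $l$. In that case $D(\gamma)=D(\gamma_1)D(\gamma_2)/(2l+1)$, where $\gamma_1,\gamma_2$ arise by joining the two loose ends on each side. Hence $\nu(\gamma)\le\nu(\gamma_1)\nu(\gamma_2)$.

For a set $P$ of vertices, let $\psi_P$ be the product of their tensors, contracted along the edges inside $P$. The next lemma composes Clebsch–Gordan isometries, in the spirit of [M08] and of Abdesselam's bound $|D|\le1$ [A].

**Lemma 4.** Let $\gamma$ be connected and bridgeless, and let $P$ be a nonempty proper set of vertices whose complement is connected. Then
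$$\nu(\gamma)^2\le d^{|P|-1}\|\psi_P\|^2.$$
In particular, $\nu(\gamma)\le1$ for every connected diagram.

*Proof.* A bridgeless cubic graph has no loop and no cut vertex. Collapse $P$ to one vertex. The resulting graph still has no cut vertex. By the $st$-numbering theorem [LEC], its vertices can be ordered, starting at $P$, so that each one other than the first and last has both an earlier and a later neighbour.

Contract the tensors in this order, starting from $\psi_P$. Each of the $2p-|P|-1$ intermediate vertices applies a map as in (S1), or its adjoint, tensored with an identity. It multiplies the norm by at most $d^{-1/2}$. The last vertex is a unit tensor. So $|D(\gamma)|\le\|\psi_P\|\,d^{-(2p-|P|-1)/2}$.

For the final claim, take $P$ to be one vertex and use (S2). ∎

A *chain* is a graph with two loose ends obtained from one edge by inserting bubbles. A chain that is not a single edge decomposes uniquely as an edge, followed by two vertices joined by two chains, followed by a chain.

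For each vertex $v$ of a melonic graph there is a unique vertex $v'$ such that the graph consists of three chains from $v$ to $v'$. Consequently, cutting any edge of a melonic graph leaves a chain. Existence follows by induction on insertions. Old vertices keep their partners. The two new vertices are partners, since the old graph cut at an edge is a chain. Uniqueness holds because $v'$ is the only vertex joined to $v$ by three edge-disjoint paths.

It follows that in (S3), if $\gamma_1$ and $\gamma_2$ are melonic, so is $\gamma$. We now adapt the usual enumeration of melons [BGRR].

**Lemma 5.** For an even triple, the values of the melonic diagrams of order $p$ sum to $M_p$.

*Proof.* The two ends of a chain carry the same multipole $l_j$, and by (S1) the chain acts as a scalar. Let $g_j(t)$ be the exponential generating function of these scalars, with $t$ marking vertices.

The first pair of vertices in a chain has $n_j$ choices of entry slot, $n_j$ choices of exit slot, and $\Delta/n_j$ matchings of the other slots. It contributes the factor $1/d_j$. Therefore
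$$g_j=1+n_jy/d_j,\qquad\text{where } y=\Delta t^2g_1g_2g_3.$$
By the decomposition at a vertex, $y$ is the generating function of melonic diagrams with one marked vertex. The required sum is thus $(2p-1)!\,[t^{2p}]y$, where
$$y=\Delta t^2\prod_{j=1}^3(1+n_jy/d_j).\tag{3}$$
Lagrange inversion gives $M_p$. ∎

## 3. A weak-type bound for 6j symbols

Let $a,b,c$ be $l_1,l_2,l_3$ in any order, and put $A=2a+1$, $B=2b+1$, $C=2c+1$. Define
$$\sigma_J=\begin{Bmatrix}J&a&a\\ c&b&b\end{Bmatrix},\qquad 0\le J<\min(A,B).$$
The orthogonality relations for 6j symbols [VMK, Chapter 9] give
$$\sum_J(2J+1)\sigma_J^2=1/C,\qquad \sigma_J^2\le1/(AB),\qquad |W|\le1/d_3.\tag{4}$$

**Proposition 6.** For all $t>0$,
$$\sum_{J:\,|\sigma_J|>t}(2J+1)\lesssim\frac{\varepsilon^2}{d^3t^4}.\qquad\text{Moreover,}\qquad\sum_J(2J+1)\sigma_J^4\gtrsim\frac{\varepsilon^2}{d^3}.$$

The proof uses discrete versions of two classical tools, Sonin's function and Prüfer's variables.

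*Proof.* By symmetry assume $A\le B$. Put $\Gamma=\sqrt{C^2-1}$ and, for $0\le x\le A$,
$$r(x)=\sqrt{(A^2-x^2)(B^2-x^2)},\qquad z(x)=\tfrac12(A^2+B^2-\Gamma^2)-x^2.$$
Define $S>0$ by
$$S^2=A^2B^2-z(0)^2=\tfrac14\big((A+B)^2-\Gamma^2\big)\big(\Gamma^2-(B-A)^2\big).$$
Replacing $\Gamma$ by $C$ changes each bracket by $1$, and each is then at least $5$. Hence
$$S^2\asymp(d_1+d_2+d_3)(d_2+d_3-d_1)(d_1+d_3-d_2)(d_1+d_2-d_3)\asymp d^3/\varepsilon^2.$$

Set
$$R=S/\Gamma,\qquad m=AB/S\ge1,\qquad v(x)=R^2-x^2,\qquad q(x)=\Gamma^2x^2v(x).$$
Expanding gives $r^2-z^2=\Gamma^2v$. At $x=A$ this shows $R\le A$. Subscripts on these functions denote values at integers.

Let $u_J=(-1)^J\sqrt S\,\sigma_J$ and $u_{-1}=u_A=0$. By (4),
$$\sum_J(2J+1)u_J^2\le R,\qquad u_J^2\le1/m.\tag{5}$$
Call a set $\mathcal E$ of indices *good* if $\sum_{J\in \mathcal E,\,u_J^2>t}(2J+1)\lesssim t^{-2}$ for all $t>0$. This holds if $\sum_{J\in \mathcal E}(2J+1)u_J^4\lesssim1$. The first claim says that the set of all indices is good.

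**Step 1: exact identities.** The Schulten–Gordon recurrence [SG], specialized to $\sigma_J$, reads
$$(J+1)r_{J+1}u_{J+1}+Jr_Ju_{J-1}=\big((J+1)z_{J+1}+Jz_J\big)u_J,\qquad0\le J<A.\tag{6}$$
The coefficient on the right equals $(2J+1)[2a(a+1)+2b(b+1)-2c(c+1)-J(J+1)]$. The case $J=0$ follows from the standard values of $\sigma_0$ and $\sigma_1$.

Put $w_J=J(z_Ju_J-r_Ju_{J-1})$. Then (6) says that
$$w_{J-1}=J(r_Ju_J-z_Ju_{J-1}),\qquad 1\le J\le A.\tag{7}$$
Squaring both expressions and using $q_J=J^2(r_J^2-z_J^2)$, we find
$$F_J:=w_J^2+q_Ju_J^2=w_{J-1}^2+q_Ju_{J-1}^2.$$
We have $F_0=F_A=0$ and
$$F_{J+1}-F_J=(q_{J+1}-q_J)u_J^2=\Gamma^2(2J+1)\big(R^2-J^2-(J+1)^2\big)u_J^2.\tag{8}$$

Summing (8) shows that $J^2+(J+1)^2$ has mean $R^2$ under the probability weights $C(2J+1)\sigma_J^2$. So the indices with $(J+1)^2\le2R^2$ carry at least half the weight. Cauchy–Schwarz gives
$$\sum_J(2J+1)\sigma_J^4\ge(8C^2R^2)^{-1}\asymp S^{-2},$$
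which is the second claim.

If $R<100m$, then (5) gives $\sum(2J+1)u_J^4\le100$, and we are done. Assume from now on that $R\ge100m$.

**Step 2: three ranges.** For $0<x<R$ define $\theta(x)\in(0,\pi)$ by $\cos\theta=z/r$, and put
$$\mu=\frac1{\sin\theta}=\frac r{\Gamma\sqrt v}\ge1.$$
Since $r\le AB$, we have $\mu\le3m$ on $(0,0.9R]$.

Let $J_0=\lceil2m\rceil$. The range $J<J_0$ is good by (5).

Let $J_1$ be the largest integer $J\le R-2$ with $\mu(J)\le R-J$. Then $J_1\ge\lfloor0.9R\rfloor\ge0.89R$. Put $\tau=R-J_1\ge2$. We claim that
$$\tau/3\le\mu(J_1)\le\tau.\tag{9}$$
This is clear if $\tau<3$. Otherwise $\mu(J_1+1)>\tau-1$. Since $\mu\sqrt v$ decreases, we get $\mu(J_1)\ge(\tau-1)^{3/2}\tau^{-1/2}\ge\tau/2$.

The function $r/v$ is nondecreasing, because $R\le A\le B$. So for $x\le J_1$,
$$\mu(x)\le\mu(J_1)\sqrt{v(x)/v(J_1)}\le\sqrt{\tau(R-x)}.$$
Let $\rho(x)=\min(x,R-x)$. Use $\mu\le3m$ below $R/2$ and the last bound above $R/2$. This gives
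$$\sup_{[J_0,J_1]}\frac\mu\rho+\int_{J_0}^{J_1}\frac\mu{\rho^2}\,dx+\sum_{J=J_0}^{J_1}\frac{\mu_J}{\rho_J^2}\lesssim1.\tag{10}$$

**Step 3: the range $J_0\le J\le J_1$.** For $1\le J<R$ put
$$\zeta_J=q_J^{-1/4}w_J+iq_J^{1/4}u_J=|\zeta_J|e^{i\phi_J},$$
so that $|\zeta_J|^2=F_J/\sqrt{q_J}$. The definition of $w_J$ and (7) give
$$w_J+i\sqrt{q_J}\,u_J=e^{i\theta_J}\big(w_{J-1}+i\sqrt{q_J}\,u_{J-1}\big).$$
With $\lambda(x)=\frac14\log\big(q(x)/q(x-1)\big)$, this becomes, for $J\ge2$,
$$\zeta_J=e^{i\theta_J}\big(e^{-\lambda_J}\operatorname{Re}\zeta_{J-1}+ie^{\lambda_J}\operatorname{Im}\zeta_{J-1}\big).$$
As $F_1=q_1u_0^2>0$, no $\zeta_J$ vanishes. On $[J_0,J_1]$ we have $\rho\ge2$, $|\lambda|\lesssim1/\rho$ and $|\lambda'|\lesssim1/\rho^2$. Therefore
$$\log\frac{|\zeta_J|}{|\zeta_{J-1}|}=-\lambda_J\cos2\phi_{J-1}+O(\lambda_J^2),\qquad e^{2i\phi_J}=e^{2i\theta_J}e^{2i\phi_{J-1}}+O(|\lambda_J|).$$
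Put $\beta=\lambda/(e^{2i\theta}-1)=-\frac12\lambda(1+i\cot\theta)$. Then
$$\lambda_Je^{2i\phi_{J-1}}=\beta_J\big(e^{2i\phi_J}-e^{2i\phi_{J-1}}\big)+O(|\beta_J\lambda_J|).$$

Since $|z|\le r$ and $v\le r$,
$$|(\cot\theta)'|=\frac{x|z-2v|}{\Gamma v^{3/2}}\le\frac{3\mu}\rho.$$
Hence $|\beta|\lesssim\mu/\rho$ and $|\beta'|+|\beta\lambda|+\lambda^2\lesssim\mu/\rho^2$. Summation by parts and (10) now show that $|\zeta_J|\asymp|\zeta_{J'}|$ for all $J,J'\in[J_0,J_1]$.

By (5) and (8), $F_J\le\Gamma^2R^3$. At $J=\lfloor R/2\rfloor$ this gives $|\zeta_J|^2\lesssim\Gamma R=S$. So throughout $[J_0,J_1]$,
$$F_J\lesssim S\sqrt{q_J},\qquad u_J^2\le\frac{F_J}{q_J}\lesssim\frac R{J\sqrt{R^2-J^2}}\lesssim\frac1J+\frac1{\sqrt{R(R-J)}}.\tag{11}$$
Thus $u_J^2>t$ forces $J\lesssim1/t$ or $2\le R-J\lesssim1/(Rt^2)$. This range is good.

**Step 4: the range $J\ge J_1$.** Put $U=(R\tau)^{-1/4}$. Then $\sqrt{q_{J_1}}\asymp S/U^2$, so (11) gives
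$$F_{J_1}\lesssim S^2/U^2\asymp U^2q_{J_1},\qquad |u_{J_1}|\lesssim U.$$
For $J\ge0.89R$, (8) gives $F_J-F_{J+1}\ge\frac12S^2(2J+1)u_J^2$. Since $F_A=0$,
$$F_J\le F_{J_1}\quad(J\ge J_1),\qquad\sum_{J\ge J_1}(2J+1)u_J^2\lesssim U^{-2}.\tag{12}$$

Let $J_1<J\le\min(R,A-1)$. Then $|z_J|\le r_J$ and $w_{J-1}^2\le F_J\le F_{J_1}$. Also
$$\frac{r_{J_1}}{r_J}\le\frac{A^2-J_1^2}{A^2-J^2}\le\frac{A-J_1}{A-J}\le1+\frac\tau{A-J}.$$
By (7), (9) and $\sqrt{q_{J_1}}=J_1r_{J_1}/\mu(J_1)$, we obtain
$$|u_J|-|u_{J-1}|\le\frac{|w_{J-1}|}{Jr_J}\lesssim U\Big(\frac1\tau+\frac1{A-J}\Big).\tag{13}$$

On $[R,A)$ we have $|z|\ge r>0$, so $z$ has constant sign there. Downward induction in (6), starting from $u_A=0$, gives $|u_J|\le|u_{J-1}|$ for $R\le J<A$. We combine this with (13) in two cases.

* If $A-R\ge\tau$, then $|u_J|\lesssim U$ for all $J\ge J_1$. By (12), $\sum_{J\ge J_1}(2J+1)u_J^4\lesssim1$.
* If $A-R<\tau$, then $A\le2R$, $A-J_1<2\tau$, and $|u_J|\lesssim U\big(1+\log\frac{2\tau}{A-J}\big)$ for $J_1\le J<A$. Hence $\sum_{J\ge J_1}(2J+1)u_J^4\lesssim R\tau U^4=1$.

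So the last range is good as well. ∎

Let $T_i:V_a\to V_b$ be the slices of $T$ along an orthonormal basis of $V_c$. Define the *rung operator*
$$\Phi=\sum_iT_i\otimes T_i:V_a\otimes V_a\to V_b\otimes V_b.$$
It is equivariant, and both spaces are multiplicity-free. The scalar by which it acts on their common component $V_J$ is a tetrahedral contraction of four unit invariant tensors. By the definition of the 6j symbol, this is $\pm\sigma_J$. So, apart from zeros, the singular values of $\Phi$ are the $|\sigma_J|$, with multiplicity $2J+1$. Write $\|\cdot\|_k$ for the Schatten norms.

**Corollary 7.** Uniformly in $k$,
$$d^{k-1}\|\Phi\|_k^k\lesssim\varepsilon\quad(k\ge3),\qquad d^{k-1}\|\Phi\|_k^k\lesssim\varepsilon^2\quad(k\ge5).$$

*Proof.* Let $n(t)$ count the singular values of $d\Phi$ exceeding $t$. By (4), $n(1)=0$ and $n(t)\le d/t^2$. By Proposition 6, $n(t)\lesssim d\varepsilon^2/t^4$. The quantity
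$$d^{k-1}\|\Phi\|_k^k=d^{-1}\int_0^1kt^{k-1}n(t)\,dt$$
is nonincreasing in $k$. For $k=5$ use the second bound on $n(t)$. For $k=3$ use the first bound below $t=\varepsilon$ and the second above it. ∎

## 4. Proof of Theorem 2 and of (2)

The bound $\nu\le1$ is in Lemma 4. For the converse, $\operatorname{tr}\big((\Phi^*\Phi)^2\big)=\sum(2J+1)\sigma_J^4$ is the value of a diagram on the cube graph. The cube is not melonic, and Proposition 6 gives the lower bound.

It remains to bound non-melonic diagrams. In (S3), one piece of a non-melonic diagram is non-melonic, and the other has $\nu\le1$. By (S2) and repeated use of (S3), we may therefore assume that the graph $G$ is 3-edge-connected and has at least four vertices. Such a cubic graph is simple and 3-connected.

Call a cycle *peripheral* if it is induced and its complement is connected. The first part of the next lemma goes back to Tutte [T].

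**Lemma 8.** Every path of two edges in $G$ lies on a peripheral cycle. If no peripheral cycle has length at least $5$, then $G$ is $K_4$, the triangular prism, $K_{3,3}$ or the cube.

*Proof.* Let $xvy$ be the path and let $z$ be the third neighbour of $v$. Since $G-\{v,z\}$ is connected, some cycle $\mathcal C$ contains $xvy$ and avoids $z$. Choose it so that the component $H$ of $G-\mathcal C$ containing $z$ is as large as possible. Mark the vertices of $\mathcal C$ adjacent to $H$. In particular $v$ is marked. If all are marked, then $\mathcal C$ is peripheral, because $G$ is cubic.

Otherwise take a maximal arc of unmarked vertices, together with the components of $G-\mathcal C$ adjacent to it. At least three edges leave this set, and only two lie on $\mathcal C$. So a chord, or a path through one of these components, joins a vertex $s$ of the arc to an unmarked vertex $t$ of $\mathcal C$ outside the arc. Both arcs of $\mathcal C$ from $s$ to $t$ contain a marked vertex. Replacing the one that avoids $v$ by the new path enlarges $H$, a contradiction.

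Now suppose that every path of two edges lies on an induced cycle of length at most $4$.

Suppose first that $G\ne K_4$ has a triangle $v_1v_2v_3$. Its outer neighbours $w_1,w_2,w_3$ are distinct, by 3-edge-connectivity. The short cycle through $w_iv_iv_j$ forces $w_i$ and $w_j$ to be adjacent. So $G$ is the prism.

Suppose next that $G$ has no triangle, and let $v$ have neighbours $x_1,x_2,x_3$.

* Assume some $y\ne v$ is adjacent to all three. Let $z_i$ be the third neighbour of $x_i$. The 4-cycle through $z_ix_iv$ shows that each $z_i$ equals another $z_j$. So all three coincide, and $G=K_{3,3}$.
* Otherwise the pairs $x_i,x_j$ have three distinct common neighbours $y_{ij}\ne v$. Let $z_{ij}$ be the third neighbour of $y_{ij}$, which is not adjacent to $v$. The 4-cycle through $z_{ij}y_{ij}x_i$ forces $z_{ij}=z_{ik}$. So $G$ is the cube. ∎

Let $\mathcal C$ be an induced cycle of length $k$. The entries of $\psi_{\mathcal C}$ are traces of products of $k$ slices of $T$. Summing their squares gives a trace of $k$ rung operators, and Hölder's inequality yields
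$$\|\psi_{\mathcal C}\|^2=\operatorname{tr}(\Phi_k\cdots\Phi_1)\le\max_i\|\Phi_i\|_k^k.\tag{14}$$
We apply Corollary 7 to the cases of Lemma 8.

**A peripheral cycle of length at least 5.** Lemma 4 and (14) give $\nu^2\lesssim\varepsilon^2$.

**The prism or the cube.** The graph consists of two induced $p$-cycles $\mathcal C,\mathcal C'$ joined by a matching, with $p=3$ or $4$. So $\nu\le d^{p-1}\|\psi_{\mathcal C}\|\,\|\psi_{\mathcal C'}\|\lesssim\varepsilon$.

**The graph $K_{3,3}$.** We can name the two vertex classes $x_i$ and $y_i$ $(i\in\mathbb Z/3)$ so that the edges $x_iy_j$ and $x_jy_i$ carry the same multipole.

* If all multipoles are equal, any naming works.
* If exactly two are equal, let the edges $x_iy_i$ be those carrying the third.
* If they are distinct, the labelling is a Latin square of order 3. After permuting rows and columns, the label of $x_iy_j$ depends only on $i+j$.

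Each edge $x_iy_i$, with its two vertices, then gives a rung operator $\pm\Phi_i$. So $D=\pm\operatorname{tr}(\Phi_2\mathsf s\,\Phi_1\mathsf s\,\Phi_0\mathsf s)$, where $\mathsf s$ exchanges the two tensor factors. Hence $\nu\le d^2\max_i\|\Phi_i\|_3^3\lesssim\varepsilon$.

**The graph $K_4$.** Every labelling gives $|D|=|W|$, so $\nu=d|W|$.

In all cases $\nu\lesssim\eta$. This proves Theorem 2. ∎

The first bound in (2) follows from (4). Lemma 4 and (14), applied to a triangle of $K_4$, give $d^2W^2\lesssim\varepsilon$, which proves the second. For the third, take $a=b=c=l$ in Section 3. Then $R\sim\sqrt3\,l$, $S\asymp l^2$ and $m\to2/\sqrt3$. For large $l$, (11) applies at $J=l$ and gives $W^2=u_l^2/S\lesssim l^{-3}$. Since $\varepsilon=d^{-1/2}$, the third bound follows.

## 5. Proof of Theorem 1

**(a)** There are at most $(6p-1)!!$ diagrams of order $p$. Combine (1), Lemma 5 and Theorem 2.

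**(b)** Let $\xi_l=\hat C_l/C_l=|X_l|^2/(2l+1)$ and $Q=\xi_{l_1}\xi_{l_2}\xi_{l_3}$. Then $I=\sqrt Q\,\hat I$. The variables $Q$ and $\hat I$ are independent, because the length and direction of a standard Gaussian vector are independent. Any repeated multipole equals $l_2$, so
$$\hat\sigma^2=\Delta/EQ=\Delta+O(1/d_2).$$
Note also that $1/d_2\le2\varepsilon$.

Introduce one variable $x_l=1/(2l+1)$ for each distinct multipole. We have $\kappa_k(\xi_l)=(k-1)!(2x_l)^{k-1}$. The Leonov–Shiryaev formula writes a joint cumulant of $r$ monomials in the $\xi_l$ as a sum over partitions of their factors that connect all $r$ monomials. Such a cumulant is therefore a polynomial in the $x_l$, all of whose terms have degree at least $r-1$.

For a polynomial $f$ in the $\xi_l$, consider the formal series
$$\langle f\rangle=\frac{E[fe^{sQ}]}{E[e^{sQ}]}=\sum_{k\ge0}\kappa(f,\underbrace{Q,\dots,Q}_k)\frac{s^k}{k!}.$$
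Let $\langle f\rangle_0$ retain only the terms of degree $k$ in the coefficient of $s^k$. The coefficient of $s^k$ in $\langle fg\rangle-\langle f\rangle\langle g\rangle$ is $\kappa(f,g,Q,\dots,Q)/k!$, whose terms have degree at least $k+1$. Hence $\langle fg\rangle_0=\langle f\rangle_0\langle g\rangle_0$.

Integration by parts gives $E[(\xi_l-1)f]=2x_lE[\xi_l\,\partial f/\partial\xi_l]$, so
$$\langle\xi_{l_j}\rangle=1+2sn_j\langle Q\rangle/d_j.$$
Therefore $y=2s\langle Q\rangle_0$ solves (3) with $2s=\Delta t^2$. Comparing coefficients, the part of degree $p-1$ of $(2p-1)!!\,\Delta^p\kappa_p(Q)$ is exactly $M_p$.

Every term of higher degree contains $1/d_2$ or $1/d_3$. This is clear if $l_1=l_2$. If $l_1<l_2$, setting those variables to zero leaves $\kappa_p(\xi_{l_1})$, which is homogeneous of degree $p-1$. Thus
$$(2p-1)!!\,\hat\sigma^{2p}\kappa_p(Q)=M_p+O_p(d^{1-p}/d_2).\tag{15}$$

Conditioning on $Q$, the law of total cumulance gives
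$$\kappa_{2p}(I)=\sum_\pi\kappa\big(Q^{|b|/2}:b\in\pi\big)\prod_{b\in\pi}\kappa_{|b|}(\hat I),\tag{16}$$
where $\pi$ runs over partitions of $\{1,\dots,2p\}$ into even blocks. We argue by induction on $p$.

* The pairings contribute (15).
* The one-block partition contributes $EQ^p\,\kappa_{2p}(\hat I)$, and $EQ^p\ge1$.
* Any other partition, with $r$ blocks, has a block of size between $4$ and $2p-2$. By induction and $\eta\le2$, it contributes $O_p(d^{1-r}\cdot\eta\,d^{r-p})$.

Comparison with (a) proves (b).

**(c)** The formulas follow from (a), (b), (2) and Vandermonde's identity. For $p=2$ there are $6^4$ diagrams on $K_4$, and every other connected bridgeless diagram is melonic. Together with (15) and (16), this gives
$$\kappa_4(I)=M_2+6^4W,\qquad\kappa_4(\hat I)=6^4W+O(l^{-2}).$$
The Ponzano–Regge formula, proved by Roberts [R], states that
$$l^{3/2}W=c_0\cos\big((6l+3)\vartheta+\pi/4\big)+o(1),\qquad\vartheta=\arccos(-1/3),\quad c_0>0.$$
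Since $\vartheta/\pi$ is irrational, $W$ is not $o(l^{-3/2})$ along even $l$. ∎

Inserting $p-2$ bubbles into $K_4$ gives a non-melonic diagram with $|D|=|W|d^{2-p}$. So the exponent $\alpha=1/2$ is optimal for every $p\ge2$.

## 6. Proof of Theorem 3

Let $Y_i$ denote either $Z_i$ or $(Z_i^2-1)/\sqrt2$. By Theorem 1(b), the moments of $Y_i$ of each order are uniformly bounded. Put $\hat X_l=X_l/\sqrt{\xi_l}$. This vector has mean zero, identity covariance and squared length $2l+1$.

**Step 1: few mixed moments are nonzero.** For distinct $a,b,c$ we have $\hat I=T(\hat X_a,\hat X_b,\hat X_c)$. By (S1),
$$E[\hat I\mid X_a]=0,\qquad E[\hat I^2\mid X_a]=\|T(\hat X_a,\cdot,\cdot)\|^2=1.$$

In an $n$-tuple of triples, call a multipole *shared* if it occurs in at least two positions. Call the tuple *linked* if every triple with distinct entries has at least two shared multipoles, and every triple with equal entries has its multipole shared. By the last display and independence, $E[Y_{i_1}\cdots Y_{i_n}]=0$ unless the tuple is linked.

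A sublist $\mathcal B$ has $O_{n,M}(|\mathcal B|^{n/2})$ linked $n$-tuples. To see this, fix the pattern of equalities among the $3n$ entries. The shared multipoles determine the tuple up to $M^n$ choices. Let $f_j$ be the indicator that the shared multipoles at position $j$ are the corresponding entries of some triple in $\mathcal B$. Then $\|f_j\|_{\ell^2}^2\le|\mathcal B|$. Every variable occurs in at least two of the $f_j$. Applying Cauchy–Schwarz one variable at a time gives
$$\sum\prod_jf_j\le\prod_j\|f_j\|_{\ell^2}\le|\mathcal B|^{n/2}.$$

In particular $E(\sum_{i\in\mathcal B}Y_i)^4=O_M(|\mathcal B|^2)$. By [B, Theorem 13.5], it remains to prove convergence of the finite-dimensional distributions.

**Step 2: asymptotic independence.** Take a fixed number of distinct triples whose largest entries tend to infinity. We claim that their variables $Z$ converge jointly to independent standard normals.

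The middle entries also tend to infinity. Pass to a subsequence along which each smallest entry is constant or tends to infinity. Condition on the $X_l$ with constant $l$. For the other multipoles, $\xi_l\to1$ in probability, so we may replace $\hat X_l$ by $X_l$. We may also replace $\hat\sigma^2$ by $\Delta$.

* A triple with constant smallest entry $a$ gives the bilinear Gaussian form $T(\hat X_a,X_b,X_c)$. It has variance $1$, and its operator norm is at most $\sqrt{(2a+1)/(2c+1)}\to0$. So its fourth cumulant tends to zero.
* Any other triple gives $I/\sqrt\Delta$. This lies in the third Wiener chaos, because $T$ is traceless. Its fourth cumulant tends to zero by Theorem 1(a).

These variables are conditionally uncorrelated. The only case to check is two forms with the same $b,c$ and different $a$, and their kernels lie in different irreducible components of $V_b\otimes V_c$.

By the Nualart–Peccati and Peccati–Tudor theorems [NP, Theorems 5.2.7 and 6.2.3], uncorrelated unit-variance elements of fixed chaoses whose fourth cumulants tend to zero converge to independent standard normals. This proves the claim. Mixed moments converge too, by uniform integrability.

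**Step 3: moments.** Discard the triples whose largest entry is at most $\log N$. There are at most $(\log N)^3$ of them, so their contribution is negligible.

For bounded weights $c_i$, expand $E(N^{-1/2}\sum c_iY_i)^n$. Compare it with the same expression built from independent standard normal $Z_i$. In both expansions only the $O(N^{n/2})$ linked tuples contribute. Step 2 applies to every sequence of tuples, so corresponding mixed moments differ by $o(1)$ uniformly. The method of moments now gives the Brownian finite-dimensional distributions. ∎

**Application.** The four processes of [M06, (24)–(27)] are normalized partial sums, over $l$ and $0\le u\le K$, of $\hat I$ or $\hat I^2-\Delta$. They use the triples $(l-u,l,l+u)$ with $l$ even, or the triples $(l_0+u,l,l+l_0+u)$. We omit terms that violate the triangle inequality, of which there are $O(K^2)$.

In both families two multipoles determine at most three triples. Order the triples by $l$. If $l_0+K=o(L)$, then $N\sim(K+1)L/2$ or $N\sim(K+1)L$, respectively, and the number of terms up to time $r$ is $N(r+o(1))$ uniformly in $r$. Replacing $\hat\sigma^2$ by $\Delta$ affects only the triples $(l,l,l)$, and changes the process by $O(L^{-1/2}\log L)$ in expected supremum norm. So all four processes converge to Brownian motion.

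The condition $l_0+K=o(L)$ is necessary, because the processes vanish for $r<(l_0+K)/L$.

## References

[A] A. Abdesselam, On the volume conjecture for classical spin networks, arXiv:0904.1734.

[AR] D. J. Amit and D. V. I. Roginsky, Exactly soluble limit of φ³ field theory with internal Potts symmetry, *J. Phys. A* 12 (1979).

[B] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[BD] D. Benedetti and N. Delporte, Remarks on a melonic field theory with cubic interaction, arXiv:2012.12238.

[BGRR] V. Bonzom, R. Gurau, A. Riello and V. Rivasseau, Critical behavior of colored tensor models in the large N limit, *Nucl. Phys. B* 853 (2011).

[BLM] A. Biggs, L. L. Lin and J. Maldacena, A melonic quantum mechanical model without disorder, arXiv:2601.08908.

[LEC] A. Lempel, S. Even and I. Cederbaum, An algorithm for planarity testing of graphs, in *Theory of Graphs*, Gordon and Breach, 1967.

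[M06] D. Marinucci, High-resolution asymptotics for the angular bispectrum of spherical random fields, *Ann. Statist.* 34 (2006), arXiv:math/0502434.

[M08] D. Marinucci, A central limit theorem and higher order results for the angular bispectrum, *Probab. Theory Related Fields* 141 (2008), arXiv:math/0509430.

[MP] D. Marinucci and G. Peccati, *Random Fields on the Sphere*, Cambridge University Press, 2011.

[NP] I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.

[R] J. Roberts, Classical 6j-symbols and the tetrahedron, *Geom. Topol.* 3 (1999).

[SG] K. Schulten and R. G. Gordon, Exact recursive evaluation of 3j- and 6j-coefficients for quantum-mechanical coupling of angular momenta, *J. Math. Phys.* 16 (1975).

[ST] M. Schulte and C. Thäle, Cumulants on Wiener chaos: moderate deviations and the fourth moment theorem, *J. Funct. Anal.* 270 (2016), arXiv:1410.7964.

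[T] W. T. Tutte, How to draw a graph, *Proc. London Math. Soc.* 13 (1963).

[VMK] D. A. Varshalovich, A. N. Moskalev and V. K. Khersonskii, *Quantum Theory of Angular Momentum*, World Scientific, 1988.
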